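\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wQ}{\widetilde Q}

\title{On companion tori and alternating surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\D$ be the family of knots that arise by lifting unknotting arcs of alternating diagrams. Donald, McCoy and Vafaee gave a diagrammatic test for a knot in $\D$ to be a satellite. We show that the Alexander polynomial of such a knot lists all of its companion tori, with their winding numbers. We also show that a knot belongs to $\D$ as soon as one of its $p/q$-surgeries with $q\ge 34$ is the double branched cover of an alternating link. This is conjectured for all $q\ge2$, and was known for $q$ beyond a bound depending on the knot.
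\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A rational number $p/q$ is an \emph{alternating slope} for a knot $K\subset S^3$ if $S^3_{p/q}(K)$ is the double branched cover $\Sigma(L)$ of a non-split alternating link $L$. These covers are L-spaces \cite{OS}. After mirroring we assume throughout that $p,q>0$, so that $K$ is an L-space knot.

The basic examples come from unknotting crossings. Suppose that changing a crossing $c$ in a reduced alternating diagram $D$ gives a diagram $\widetilde D$ of the unknot. The short arc between the two strands at $c$ lifts to a knot $K_D\subset\Sigma(\widetilde D)=S^3$. Write $\D$ for the family of these knots. Replacing $c$ by alternating rational tangles shows that each of them has a whole interval of alternating slopes.

Donald, McCoy and Vafaee \cite[Theorem~1.4]{DMV} proved that $K_D$ is a satellite exactly when $D$ has a \emph{substantial} Conway sphere. This is a visible Conway sphere with $c$ and at least one more crossing on one side, and a non-rational tangle on the other. Later work shows that the companion tori of any L-space knot are nested and that its patterns are braided \cite{BGH,BM}. We strengthen the theorem of \cite{DMV} in two ways. We find all the companion tori, without reference to a diagram, and we replace the assumption $K\in\D$ by an assumption on a single surgery.

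The second point is the subject of a conjecture. McCoy showed that every manifold given by a non-integer alternating surgery is also given by surgery on a knot in $\D$ \cite{McC15,McC16}. Baker, Kegel and McCoy conjecture that no knot outside $\D$ has a non-integer alternating slope \cite[Conjecture~1.8]{BKM}. They prove that the alternating slopes of a knot $K\notin\D$ have denominators bounded by a computable constant $Q(K)$ \cite[Theorem~1.2]{BKM}. Like the known bounds on non-characterizing slopes \cite{Lac19,Sor,SW}, this constant depends on the knot.

A \emph{changemaker vector} is a tuple of positive integers which, in increasing order, satisfies $\sigma_i\le 1+\sigma_1+\dots+\sigma_{i-1}$ for all $i\geq1$. Equivalently, every integer from $0$ to $\sum\sigma_i$ is the sum of some of the entries. A knot with an alternating slope has a tuple $\rho(K)$ of integers $\rho_i\geq2$, called its \emph{stable coefficients}. They are computed by an algorithm from the Alexander polynomial $\Delta_K$, and they satisfy $2g(K)=\sum\rho_i(\rho_i-1)$ \cite{Gre15,McC17b}.

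\begin{defn}
A tuple of positive integers \emph{splits at} an integer $w\ge2$ if its entries of size at least $w$ form a tuple $w\sigma'$, where $\sigma'$ is a changemaker vector with some entry greater than one.
\end{defn}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $K$ be a non-trivial knot with an alternating slope $p/q$, where $q\ge34$. Then $K\in\D$, and the following are equivalent for every integer $w\geq 0$:
\begin{enumerate}[(i)]
\item the exterior of $K$ contains an essential torus of winding number $w$,
\item $w\geq2$ and $\rho(K)$ splits at $w$.
\end{enumerate}
When they hold, the torus is unique up to isotopy. Its companion knot lies in $\D$ and has stable coefficients $(\rho_i/w:\rho_i>w)$.
\end{thm}

\begin{rmk}
Every non-trivial knot in $\D$ satisfies the hypothesis. In particular, $D$ has a substantial Conway sphere if and only if $\rho(K_D)$ splits. For example, $(2,5)$ does not split, while $(2,4,8)$ splits at $2$ and at $4$. No such criterion exists for all L-space knots, since $T_{3,4}$ and the $(2,3)$-cable of the trefoil have the same Alexander polynomial.
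\end{rmk}

\begin{cor}
A knot with more than $689$ alternating slopes lies in $\D$.
\end{cor}
\begin{proof}
The alternating slopes of a non-trivial knot lie in an interval $[N-1,N+1]$ with $N\in\Z$ \cite[Theorem~1.2]{McC17b}. This interval contains $689$ rational numbers of denominator at most $33$.
\end{proof}

The uniform bound comes from a statement about arbitrary L-space knots. Write $K^*\subset S^3_{p/q}(K)$ for the core of the surgery solid torus. An $(a,b)$-cable has winding number $a\geq2$ and a non-trivial companion.

\begin{thm}\label{thm:rigid}
Let $K$ and $K'$ be non-trivial L-space knots of genus at most $g$, and let $p/q>2g$ with $q\ge34$. Suppose that an orientation-preserving homeomorphism $S^3_{p/q}(K')\to S^3_{p/q}(K)$ takes the homology class of $K'^*$ to $\pm[K^*]$. Suppose also that $K$ is neither a torus knot nor an $(a,b)$-cable of a torus knot with $|p-qab|=1$. Then $K=K'$.
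\end{thm}

The idea is that distinct homologous dual knots must link each other many times. A Seifert surface for one of them then has too little area to cross a wide tube around the other that often.

We do not settle the conjecture for $2\le q\le 33$, where the Dehn filling estimates do not supply a wide enough tube. One direction of the satellite criterion does hold in that range.

\begin{prop}\label{prop:smallq}
If a satellite knot $K$ has a non-integer alternating slope, then $\rho(K)$ splits.
\end{prop}

Section~\ref{sec:lattices} attaches a changemaker vector to an unknotting crossing and compares the homology classes of dual knots. Section~\ref{sec:tori} finds the companion tori of knots in $\D$. Section~\ref{sec:surgery} proves Theorem~\ref{thm:rigid}, and then Theorem~\ref{thm:main} and Proposition~\ref{prop:smallq}.

\section{Lattices of alternating diagrams}\label{sec:lattices}
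Let $G$ be a connected plane graph with oriented edges. Let $\Lambda(G)$ be the group of integer-valued functions on its vertices, modulo constants. For an edge $\alpha$, write $z(\alpha)$ for the difference of $z$ along $\alpha$, and put $Q(z)=\sum_\alpha z(\alpha)^2$. Every class modulo $2\Lambda(G)$ contains a $\{0,1\}$-valued function, so
\begin{equation}\label{eq:min}
\min\{Q(z'):z'\in z+2\Lambda(G)\}=\#\{\alpha: z(\alpha)\text{ is odd}\}.
\end{equation}

The graph $G$ is a Tait graph of an alternating diagram $D(G)$, with Goeritz form $Q$. Let $X_G$ be the double cover of $B^4$ branched over the corresponding pushed-in checkerboard surface. We fix conventions so that $H_2(X_G)=(\Lambda(G),Q)$ and $\partial X_G=-\Sigma(D(G))$. The dual graph then gives the mirror diagram. The crossing arc at $\alpha$ lifts to a knot $\gamma_\alpha\subset\Sigma(D(G))$. As this arc is the cocore of a band of the surface, the class of $\gamma_\alpha$ in $H_1(\Sigma(D(G)))=\Lambda(G)^*/\Lambda(G)$ is represented by $z\mapsto\pm z(\alpha)$.

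Non-integer surgeries are irreducible \cite{GL87}. So if $D(G)$ is reduced and its double branched cover is such a surgery, then $G$ is 2-connected.

The manifold $-X_G$ is sharp \cite{OS}, and the changemaker theorem takes the following form. See \cite{Gre15,Gib} and \cite[Theorem~1.5 and Section~2]{McC17b}.

\begin{thm}[Greene, Gibbons, McCoy]\label{thm:cm}
Suppose that $G$ has no bridges and that $S^3_{p/q}(K)=\Sigma(D(G))$, where $p/q=[a_0,\dots,a_l]^-\geq1$ and $a_1,\dots,a_l\ge2$. Let $W$ be the trace of the corresponding integer surgery on $K$ and a chain of $l$ unknots, and let $h_0,\dots,h_l\in H_2(W)$ be the classes of the handles. Then $H_2(W\cup X_G)$ is a standard lattice $\Z^m$, in which $\Lambda(G)=\langle h_0,\dots,h_l\rangle^\perp$. Up to isometry, $(\Z^m;h_0,\dots,h_l)$ depends only on $p/q$ and $\rho(K)$. If $q=1$, then $h_0$ is a changemaker vector whose entries greater than one form $\rho(K)$.
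\end{thm}

We also need Greene's theorem on mutation \cite{Gre13} in a form that keeps track of crossings. A \emph{2-isomorphism} is a bijection of edges that preserves cycles. By Whitney's theorems, a 2-isomorphism $\alpha\mapsto\alpha'$ between 2-connected plane graphs $G$ and $G'$ is realized by mutations along visible Conway spheres and rotations of the diagram \cite[Section~4]{Gre13}. It therefore gives an orientation-preserving homeomorphism $\Sigma(D(G))\to\Sigma(D(G'))$ taking $\gamma_\alpha$ to $\gamma_{\alpha'}$. For the same reason it preserves unknotting crossings and their knots in $\D$. It also induces an isometry $\psi\colon\Lambda(G)\to\Lambda(G')$ with
\begin{equation}\label{eq:edges}
(\psi z)(\alpha')=\pm z(\alpha),
\end{equation}
where the sign depends only on $\alpha$. The converse is essentially contained in \cite[Section~3]{Gre13}. We include a short proof.

\begin{lemma}\label{lem:isometry}
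If $G$ and $G'$ are 2-connected, then every isometry $\psi\colon\Lambda(G)\to\Lambda(G')$ satisfies \eqref{eq:edges} for some 2-isomorphism.
\end{lemma}
\begin{proof}
By \eqref{eq:min}, $\psi$ preserves the function $z\mapsto\sum_\alpha(1-(-1)^{z(\alpha)})$. Linear independence of characters gives a bijection of edges with $(\psi z)(\alpha')\equiv z(\alpha)\bmod 2$. If $z$ is the indicator function of a vertex, then $\psi z$ is shortest in its class modulo $2\Lambda(G')$, so $|(\psi z)(\alpha')|\le1$. Thus the functional $z\mapsto(\psi z)(\alpha')$ is $\pm1$ on the two ends of $\alpha$ and zero on the other vertices. It vanishes on constants, which gives \eqref{eq:edges}. The bijection preserves cycles because a set of edges is a forest exactly when its functionals are linearly independent.
\end{proof}

\subsection{The vector of an unknotting crossing}
Let $D=D(G)$ be reduced, with an unknotting crossing $c$ corresponding to the edge $e$. The Goeritz form of $\widetilde D$ is
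\[\wQ(z)=Q(z)-2z(e)^2 .\]
Its determinant is $\kappa(G\setminus e)-\kappa(G/e)=\pm1$, where $\kappa$ counts spanning trees. Duality exchanges the two terms. After mirroring we may therefore assume that the determinant is $+1$, and we then call $(D,c)$ \emph{normalized}. Since $\wQ$ is positive definite on a hyperplane, this is equivalent to $\wQ$ being positive definite. The next lemma is a form of the description of unknotting crossings in \cite{McC17a}.

\begin{lemma}\label{lem:sigma}
If $(D,c)$ is normalized, then $\Lambda(G)$ can be identified with $\Z^r$ so that
\[\wQ(z)=|z|^2,\qquad z(e)=\sigma\cdot z,\qquad Q(z)=|z|^2+2(\sigma\cdot z)^2 .\]
Here $\sigma=\sigma(D,c)$ is a changemaker vector whose entries greater than one form $\rho(K_D)$. The resolution $G/e$ corresponds to the slope $|\sigma|^2$ on $K_D$.
\end{lemma}
\begin{proof}
The checkerboard surface of $\widetilde D$ is obtained from that of $D(G/e)$ by adding a band. Its branched cover is therefore $X_{G/e}$ with a 2-handle attached, and the belt circle of this handle is $K_D\subset S^3$. Capping off with $B^4$ gives a closed manifold $W\cup X_{G/e}$ with intersection form $\wQ$. Here $W$ is the trace of an integer surgery on $K_D$, whose slope is positive and hence equal to $\kappa(G/e)$.

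By Theorem~\ref{thm:cm} the form $\wQ$ is standard. Let $\sigma$ represent the primitive functional $z(e)$. Then $\Lambda(G/e)=\sigma^\perp$ has determinant $|\sigma|^2$, so $|\sigma|^2=\kappa(G/e)=|h_0|^2$. As $h_0$ is orthogonal to $\sigma^\perp$, we get $h_0=\pm\sigma$, and Theorem~\ref{thm:cm} gives the rest.
\end{proof}

For example, take a cycle of length $n+1$ and add $e$ parallel to one of its edges. This is a \emph{clasp diagram}. Its vector is $(1,\dots,1)\in\Z^n$, and $K_D$ is the unknot.

\subsection{Comparison with knots in $\D$}
By \cite[Theorem~1.2]{BKM}, a knot with infinitely many alternating slopes lies in $\D$. The same theorem shows that the alternating slopes of a non-trivial knot in $\D$ are all the rational numbers in an interval with integer endpoints. In particular, the lens space surgeries on $T_{r,s}$ show that it lies in $\D$ and that its interval contains $[rs-1,rs+1]$.

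\begin{lemma}\label{lem:cable}
Suppose that a non-trivial knot $J\in\D$ has an alternating slope at distance less than $1/a$ from $b/a$ on the real line. Then its $(a,b)$-cable lies in $\D$.
\end{lemma}
\begin{proof}
That slope lies in the same interval $(n,n+1)$ as $b/a$, so all slopes in this interval are alternating for $J$. For every $k\geq1$, surgery of slope $ab+1/k$ on the cable is surgery of slope $b/a+1/(ka^2)$ on $J$ \cite{Gor}. So the cable has infinitely many alternating slopes.
\end{proof}

\begin{prop}\label{prop:model}
Let $K$ be a non-trivial knot with a non-integer alternating slope $p/q$. Then $p/q>2g(K)$. Moreover, there are a knot $K'\in\D$ with $\Delta_{K'}=\Delta_K$ and an orientation-preserving homeomorphism $S^3_{p/q}(K')\to S^3_{p/q}(K)$ taking $[K'^*]$ to $\pm[K^*]$.
\end{prop}
\begin{proof}
McCoy constructs a pair $(D,c)$ such that $K'=K_D$ has $\Delta_{K'}=\Delta_K$, and such that $p/q$-surgery on $K'$ covers the replacement of $c$ by an alternating rational tangle. See \cite[Theorem~1.3]{McC15} and \cite[Section~1.3]{McC16}. The slope lies between those of the two resolutions of $c$, so $p/q>|\sigma(D,c)|^2>2g(K)$. It remains to control the homology class.

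Let $D(G')$ be the reduced diagram produced by the replacement. Then $K'^*=\gamma_\alpha$, where $\alpha$ is the innermost crossing of the rational tangle. Write $S^3_{p/q}(K)=\Sigma(D(G))$ with $D(G)$ reduced. Theorem~\ref{thm:cm} gives an isometry
\[\Psi\colon H_2(W'\cup X_{G'})\to H_2(W\cup X_G)\]
with $\Psi h_i'=h_i$ for all $i$. It restricts to an isometry $\Lambda(G')\to\Lambda(G)$. By Lemma~\ref{lem:isometry} this comes from a 2-isomorphism, which takes $\alpha$ to some edge $\beta$.

The Mayer--Vietoris map $\partial\colon H_2(W\cup X_G)\to H_1(S^3_{p/q}(K))$ is onto, and it can be computed on either side. Up to sign, $\partial\xi$ is the class of the functional ``pair with $\xi$'' in $H_2(W)^*/H_2(W)$, and also in $\Lambda(G)^*/\Lambda(G)$. The knot $K^*$ is a meridian of the last component of the chain, so it is represented by the dual basis element $h_l^*$. The same holds for $K'$.

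Choose $\xi$ with $\partial'\xi=[K'^*]=[\gamma_\alpha]$. Computing on the side of $W$ gives $\partial\Psi\xi=\pm[K^*]$. Computing on the side of $X_G$, using \eqref{eq:edges}, gives $\partial\Psi\xi=\pm[\gamma_\beta]$. The homeomorphism given by the 2-isomorphism takes $K'^*$ to $\gamma_\beta$, so it has the required property.
\end{proof}

\section{The companion tori of knots in $\D$}\label{sec:tori}
Throughout this section $(D,c)$ is normalized and $\sigma=\sigma(D,c)$. Note that $\sigma$ and $\rho(K_D)$ split at the same integers.

A visible Conway sphere with crossings on both sides corresponds to a simple closed curve meeting $G$ in two vertices, which we call the \emph{terminals}. It cuts $G$ into connected subgraphs $G_1\ni e$ and $G_2$. Let $f(z)$ be the difference of $z$ between the terminals. An element of $\Lambda(G)$ is a pair in $\Lambda(G_1)\times\Lambda(G_2)$ on which the two values of $f$ agree. We have $\wQ=\wQ_1+Q_2$, where $\wQ_1$ and $Q_2$ collect the terms from $G_1$ and $G_2$.

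\subsection{Inserting a tangle}
Following \cite{DMV}, the tangle $T$ of $G_1$ is an \emph{alternating unknotting tangle} if changing $c$ makes it isotopic, relative to the boundary, to a single crossing of the non-alternating type. Replacing $G_1$ by one edge then gives a reduced alternating diagram $D'$ with an unknotting crossing $c'$. We say that $(D,c)$ is obtained by \emph{inserting} $T$ into $(D',c')$. The changed tangle is covered by a solid torus $V$, in which the arc at $c$ lifts to a knot $P$. Thus $K_D$ has pattern $P\subset V$ and companion $K_{D'}$. We can insert $T$ into any other normalized pair by substituting $G_1$ for its marked edge.

We use two results of \cite{DMV}. Part (a) below is their Theorem~1.4 combined with the proof of their Proposition~3.11. Part (b) is their Lemma~3.9; its hypothesis says that no crossing can be flyped from the exterior into $T$.

\begin{thm}[Donald--McCoy--Vafaee]\label{thm:dmv}\
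\begin{enumerate}[(a)]
\item If $K_D$ is a satellite, then after flypes $(D,c)$ is obtained by inserting an alternating unknotting tangle with more than one crossing into a pair $(D',c')$ with $K_{D'}$ non-trivial.
\item If $G_2$ has at least one edge, no bridge and no edge joining the terminals, then $T$ is an alternating unknotting tangle.
\end{enumerate}
\end{thm}

\begin{lemma}\label{lem:insert}
Suppose that $(D,c)$ is obtained by inserting $T$ into $(D',c')$, where $T$ has more than one crossing. Then $(D',c')$ is normalized and, up to order,
\[\sigma=(\tau,w\sigma'),\qquad \sigma'=\sigma(D',c').\]
Here $w$ is the winding number of $P$, and $\tau$ is non-empty. The basis vectors belonging to $\tau$ span the sublattice $A$ of functions constant on $G_2$. The formula holds with the same $\tau$ and $w$ when $T$ is inserted into any other normalized pair.
\end{lemma}
\begin{proof}
Identify $A$ with $\ker f\subset\Lambda(G_1)$. The two closures of the changed tangle are unknots, so their Goeritz forms $\wQ_1$ and $\wQ_1|_A$ are unimodular. Hence $A$ is an orthogonal summand of $(\Z^r,\wQ)$, and so it is spanned by basis vectors. Moreover $\Lambda(G_1)=A\oplus\Z\zeta$ orthogonally, with $f(\zeta)=1$ and $\wQ_1(\zeta)=\delta=\pm1$.

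The complement $A^\perp$ consists of the functions whose restriction to $G_1$ is a multiple of $\zeta$. Restriction to $G_2$ identifies it with $(\Lambda(G_2),Q_2+\delta f^2)$. If $\delta=1$, this is the Goeritz lattice of $D'$, which is not unimodular. So $\delta=-1$, and $A^\perp$ is the Goeritz lattice of $\widetilde{D'}$. In particular $(D',c')$ is normalized. On $A^\perp$ we have $z(e)=\zeta(e)f(z)$. This gives the formula with $w=|\zeta(e)|$, where $\tau$ represents $z(e)$ on $A$. These data depend only on $G_1$, so the computation applies to every insertion of $T$. If $A=0$, then $G_1$ consists of $j$ parallel edges with $j-2=\delta$, so $T$ has just one crossing. Thus $\tau$ is non-empty.

Finally, let $w_P$ be the winding number, and insert $T$ into the clasp diagram with $n$ ones. By Lemma~\ref{lem:sigma}, a fixed longitude of $V$ acquires framing $n$, while a fixed longitude of $P$ acquires framing $|\tau|^2+w^2n$. A full twist of $V$ changes framings on $P$ by $w_P^2$. Hence $w=w_P$.
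\end{proof}

\begin{lemma}\label{lem:small}
If $K_{D'}$ is non-trivial in Lemma~\ref{lem:insert}, then every entry of $\tau$ is less than $w$. In particular, $\sigma$ splits at $w$.
\end{lemma}
\begin{proof}
Write $z=(x,y)$ according to $\sigma=(\tau,w\sigma')$, so that $f(z)=\sigma'\cdot y$. We begin with an irreducibility argument of the kind used in \cite{McC17a}.

\begin{claim}
Suppose that one entry of $\sigma$ equals the sum of some other entries plus $\epsilon\in\{0,1\}$. Let $z$ be $1$ at the first entry, $-1$ at the others, and $0$ elsewhere. Then $|f(z)|\le1$.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose that $|f(z)|\geq2$. Let $z_1$ be the indicator function of the set of vertices where $z$ is maximal, and let $z_2=z-z_1$. Both are non-zero in $\Lambda(G)$, and $z_1(\alpha)z_2(\alpha)\ge0$ on every edge. So their $Q$-pairing is non-negative.

Now use the extended coordinates $(z,-z(e))\in\Z^{r+1}$. In these coordinates $Q$ is diagonal, and every element of $\Lambda(G)$ is orthogonal to $(\sigma,1)$ under the dot product. The coordinates of $z$ lie in $\{0,\pm1\}$, so corresponding coordinates of $z_1$ and $z_2$ have non-positive product. Hence $z_1$ and $z_2$ have disjoint supports. As $z$ has only one positive coordinate, one of them has none. That vector cannot be orthogonal to $(\sigma,1)$, a contradiction.
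\end{proof}

The entries of $\sigma$ less than $w$ all belong to $\tau$. Their sum $S$ is at least $w-1$, because $w$ is an entry of $\sigma$. Call an integer in $[0,S+1]$ \emph{small}. Each small integer is a sum of some of these entries plus $\epsilon\in\{0,1\}$. Suppose that $\tau$ has an entry $t\ge w$, and take $t$ least possible.

Assume first that $t\le2w$. Let $j$ be the least entry of $\sigma'$ greater than one. Then $\sigma'$ has at least $j-1$ ones, and $2w-t$ is small. The relation $jw=(j-2)w+t+(2w-t)$ gives a vector with $f=2$, contradicting the claim.

Assume now that $t>2w$. Since $t-1$ is a sum of smaller entries of $\sigma$, we have $t=hw+s$, where $h$ is a sum of entries of $\sigma'$ and $s$ is small. The claim gives $h\le1$, so $t-2w$ is small. As $2$ is a sum of entries of $\sigma'$, the relation $t=2w+(t-2w)$ gives a vector with $f=-2$. This again contradicts the claim.
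\end{proof}

\subsection{Conway spheres from splittings}
We now prove the converse.

\begin{lemma}\label{lem:sphere}
Suppose that $\sigma$ splits at $w$, and write $\sigma=(\tau,w\sigma')$ with all entries of $\tau$ less than $w$. Then, after mutations, $(D,c)$ is obtained by inserting an alternating unknotting tangle of winding number $w$ into a pair with vector $\sigma'$.
\end{lemma}
\begin{proof}
Write $z=(x,y)\in\Z^k\oplus\Z^s$, with basis vectors $\xi_i$ and $\eta_j$ ordered so that $\tau$ and $\sigma'$ increase. Here $k\geq1$ and $s\geq2$. Let $A=\Z^k\oplus0$ and $B=0\oplus(\sigma')^\perp$. These are $Q$-orthogonal, since $z(e)$ vanishes on $B$.

\begin{claim}
For every edge $\alpha$, the functional $z(\alpha)$ vanishes on $A$ or on $B$.
\end{claim}
\begin{proof}[Proof of Claim]
For $1\le i\le k$ choose $I\subset\{1,\dots,i-1\}$ with $\sum_{h\in I}\tau_h=\tau_i-1$, and put $u_i=\xi_i-\sum_{h\in I}\xi_h$. These vectors span $A$, and $u_i(e)=1$.

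For $2\le j\le s$ define $v_j\in B$ as follows. If $\sigma'_j\le\sum_{h<j}\sigma'_h$, put $v_j=\eta_j-\sum_{h\in J}\eta_h$ for a suitable $J\subset\{1,\dots,j-1\}$. Otherwise $\sigma'_j=1+\sum_{h<j}\sigma'_h$, and we put $v_j=\eta_j-\eta_1-\sum_{h<j}\eta_h$. These vectors span $B$ rationally.

We show that $u_i+v_j$ is shortest in its class modulo $2\Lambda(G)$. Recall that $Q=|x|^2+|y|^2+2z(e)^2$. For $v_j$ of the first kind, all coordinates of $(x,y,z(e))$ lie in $\{0,\pm1\}$, so this is clear. For $v_j$ of the second kind, the only exception is $y_1=-2$. A shorter vector $z$ in the class would then have coordinates $\pm1$ where those of $u_i+v_j$ are odd, and $0$ elsewhere. It would satisfy
\[|\sigma'\cdot y|\ge\sigma'_j-\sum_{1<h<j}\sigma'_h=2
\quad\text{and}\quad
w|\sigma'\cdot y|=|z(e)-\tau\cdot x|\le2\tau_i<2w,\]
which is impossible.

By \eqref{eq:min}, the vector $u_i+v_j$ is therefore odd on $Q(u_i)+Q(v_j)$ edges. But $u_i$ is non-zero on at most $Q(u_i)$ edges, and $v_j$ on at most $Q(v_j)$. So there is no edge on which both are non-zero. This holds for all $i$ and $j$, which proves the claim.
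\end{proof}

Let $E_1$ be the set of edges vanishing on $B$, and let $E_2$ be its complement. Both are non-empty, and $e\in E_1$. Their ranks in the cycle matroid are the ranks of their sets of functionals. These are at most $k+1$ and, by the claim, at most $s$. Since $G$ is 2-connected, the ranks sum to more than $k+s$. So both bounds are attained, and $(E_1,E_2)$ is an exact 2-separation.

The cycle matroid is then a 2-sum of two of its minors along this separation \cite[Theorem~8.3.1]{Oxl}, and these minors are planar. After a 2-isomorphism we may thus assume that $E_1$ and $E_2$ are the edges of the two sides $G_1$ and $G_2$ of a visible Conway sphere. By the rank count, $A$ is exactly the sublattice of functions constant on $G_2$. Hence $\Lambda(G_2)=\Z^s$, with coordinate $y$.

The form $\wQ_1$ depends only on $x$ and $\sigma'\cdot y$. Setting $x=0$ in $\wQ_1+Q_2=|x|^2+|y|^2$ gives
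\[Q_2(y)=|y|^2+m(\sigma'\cdot y)^2\]
for some integer $m$. The primitive functional $f$ vanishes on $A\oplus B$, so $f=\pm\sigma'\cdot y$. A path between the terminals in $G_2$ shows that $Q_2(\eta_s)\ge|f(\eta_s)|=\sigma'_s\ge2$. Thus $m\ge1$, and $Q_2$ never takes the value one. It follows that $G_2$ has no bridge. No edge of $G_2$ joins the terminals, because such an edge vanishes on $B$.

By Theorem~\ref{thm:dmv}(b), $G_1$ is an alternating unknotting tangle. Lemma~\ref{lem:insert} shows that $w\sigma'$ is the product of its winding number and $\sigma(D',c')$. Both $\sigma'$ and $\sigma(D',c')$ have least entry one, so they are equal and the winding number is $w$.
\end{proof}

\subsection{The list of essential tori}
The first assertion of the next theorem is from \cite{BGH}, and the second is from \cite[Section~7]{BM}, which relies on \cite{HRW}.

\begin{thm}[Boyer--Gordon--Hu, Baker--Motegi]\label{thm:braided}
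The JSJ tori in the exterior of an L-space knot bound nested solid tori. The knot is a closed braid of index at least two in each of them, and each companion is an L-space knot.
\end{thm}

Thus each JSJ piece is a torus knot exterior, a cable space, or a hyperbolic manifold with at most two cusps. In particular, every essential torus is isotopic to a JSJ torus.

\begin{prop}\label{prop:tori}
The winding number gives a bijection from the isotopy classes of essential tori in the exterior of $K_D$ to the integers at which $\sigma$ splits. For a splitting $\sigma=(\tau,w\sigma')$, the companion is $K_{D'}$ for a pair with $\sigma(D',c')=\sigma'$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:dmv}(a) and Lemma~\ref{lem:small}, the vector of any pair whose knot is a satellite splits. This proves the proposition when $\sigma$ does not split. Otherwise let $w$ be the least integer at which it splits. Lemma~\ref{lem:sphere} gives a tangle $T$, a pattern $P\subset V$ of winding number $w$, and a non-trivial companion $K_{D'}$ with vector $\sigma'$.

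We show that no further essential torus lies inside $V$. Such a torus would bound a solid torus $V_0$ with $P\subset V_0\subset V$. Apply Theorem~\ref{thm:braided} to $K_D$ and to the core of $V_0$. It shows that $P$ is a closed braid in $V_0$, and that the core of $V_0$ is a closed braid in $V$, both of index at least two.

Insert $T$ into the clasp diagram with $n$ ones. This embeds $V$ as an unknotted solid torus with $n$ twists. For large $n$ the core of $V_0$ is knotted, so the resulting knot is a satellite. Its vector $(\tau,w,\dots,w)$ therefore splits at some $w_0<w$. Write $w=uw_0$, and let $w_0\tau_0$ be the tuple of entries of $\tau$ of size at least $w_0$. Then $(\tau_0,u)$ is a changemaker vector, so the entries of $\tau_0$ sum to at least $u-1$. It follows that $(\tau_0,u\sigma')$ is a changemaker vector too. Thus $\sigma$ splits at $w_0$, contrary to the choice of $w$.

The essential tori for $K_D$ are therefore $\partial V$ and those for $K_{D'}$, the latter having their winding numbers multiplied by $w$. Likewise $\sigma$ splits exactly at $w$ and at the integers $ww'$ for which $\sigma'$ splits at $w'$. Induction on the length of $\sigma$ finishes the proof.
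\end{proof}

\section{Surgeries with homologous dual knots}\label{sec:surgery}
As in work on characterizing slopes \cite{Lac19,Sor,SW}, we first match up the JSJ pieces that contain the two dual knots, and then compare geodesics. Linking numbers make both steps independent of the knots.

\subsection{Surgery on satellites}
We recall some facts from \cite{Gor}. If $\mu$ is a meridian of $K$, then
\begin{equation}\label{eq:dual}
q[K^*]=\pm[\mu]\in H_1(S^3_{p/q}(K))\cong\Z/p .
\end{equation}
Let $K\subset V$ be a satellite with companion $C$ and winding number $w\geq1$, and let $V_{p/q}$ be the result of the surgery inside $V$. The group $H_1(V_{p/q})$ is generated by $\mu$ and the longitude $\lambda_C$, subject to $p\mu+qw\lambda_C=0$. It is torsion-free exactly when $\gcd(p,w)=1$, and then $K^*$ represents $w$ times a generator. The rational longitude of $V_{p/q}$ is the slope $p/(qw^2)$ on $C$.

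For $q\geq2$, the torus $\partial V$ compresses in $V_{p/q}$ only if $K$ is an $(a,b)$-cable of $C$ with $|p-qab|=1$ \cite[Theorem~2.0.1]{CGLS}. In that case $V_{p/q}$ is a solid torus and $S^3_{p/q}(K)=S^3_{p/(qa^2)}(C)$. For an $(a,b)$-cable with $|p-qab|\ge2$, the manifold $V_{p/q}$ is Seifert fibered over the disk with two exceptional fibers, and its fiber has slope $b/a$ on $C$.

The next lemma follows the proof in \cite{BM} that companions of L-space knots are L-space knots.

\begin{lemma}\label{lem:genus}
If the satellite $K$ is an L-space knot, then $2g(K)-1\ge w^2(2g(C)-1)$.
\end{lemma}
\begin{proof}
Let $r=2g(K)-1+2/k$, with $k$ large and odd. Then $S^3_r(K)$ is an L-space in which $\partial V$ is incompressible. By the gluing theorem of \cite{HRW}, every slope on such a torus is an L-space filling slope for at least one side. The rational longitude $r/w^2$ is not one for $V_r$, so it is one for $C$. Hence $r/w^2\ge2g(C)-1$. Now let $k\to\infty$.
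\end{proof}

\subsection{Tubes and spanning surfaces}
The \emph{normalized length} $L$ of a slope on a cusp is its length divided by the square root of the area of the cusp torus. Put
\[I(z)=\frac{4\pi^2}{3.3957\,(1-z)}\exp\int_z^1\frac{1+4t+6t^2+t^4}{(1+t)(1+t^2)^2}\,dt .\]
We use the estimates of Hodgson and Kerckhoff \cite{HK}, as stated in \cite[Theorem~5.17 and Corollary~6.13]{FPS}. If $L^2\ge I(z)$ with $z\ge1/\sqrt3$, then the filling is hyperbolic, and its core is a geodesic with an embedded tube of radius $\operatorname{artanh}z$. If $L\ge7.823$, then the core has length less than $2\pi/(L^2-28.78)$.

\begin{lemma}\label{lem:tube}
Let $M$ be the JSJ piece containing the boundary of the exterior of an L-space knot. If $M$ is hyperbolic, then so is its filling along any slope of denominator at least $34$. The core is a geodesic of length less than $0.08$, and it has an embedded open tube of radius $R$ with $\cosh R>2.028$.
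\end{lemma}
\begin{proof}
The meridional filling of $M$ is $S^3$ or a solid torus. So the meridian has length at most $6$ on the maximal cusp torus \cite{Ago,Lac00}. This torus has area $\mathcal A\ge2\sqrt3$ \cite{GHMTY}. A slope at distance at least $34$ from the meridian has length at least $34\mathcal A/6$. As in \cite{SW}, this gives
\[L^2\ge\frac{34^2\mathcal A}{36}\ge\frac{34^2}{6\sqrt3}>111.2 .\]
On $[0.87,1]$ the integrand in $I$ is decreasing and less than $1.6623$. Hence $I(0.87)<89.44\,e^{0.2161}<111.1$, and we may take $\tanh R=0.87$. This gives $\cosh R>2.028$. Finally $2\pi/(111.2-28.78)<0.08$.
\end{proof}

The following area estimate is in the spirit of \cite{Ago,Lac00,CG}.

\begin{lemma}\label{lem:area}
Let $\gamma\ne\gamma'$ be simple closed geodesics in an orientable hyperbolic 3-manifold of finite volume, both satisfying the bounds of Lemma~\ref{lem:tube}. Then they are disjoint. Let $F$ be a compact connected oriented surface with $\chi(F)<0$, properly embedded in the complement of small neighborhoods of $\gamma$ and of the cusps. If $F$ has exactly one boundary component at $\gamma$, then $|F\cdot\gamma'|\le|\chi(F)|$.
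\end{lemma}
\begin{proof}
Let $d$ be the distance between $\gamma$ and $\gamma'$. As $\gamma$ is not homotopic to a multiple of $\gamma'$, some point of $\gamma$ is at distance at least $R$ from $\gamma'$. This point lies within $0.04$, along $\gamma$, of the foot of a shortest segment between the geodesics. The hyperbolic Pythagorean theorem gives $\cosh R\le\cosh d\,\cosh 0.04$, so $\cosh d>2$. Thus $\gamma'$ has an embedded tube disjoint from $\gamma$, of radius $r_0$ with $\cosh r_0>2$.

In cylindrical coordinates on this tube, put
\[\omega=\phi(r)\sinh r\,dr\wedge d\theta ,\]
where $0\le\phi\le1$ is smooth, constant near $0$ and zero near $r_0$. Extend $\omega$ by zero. It is closed and has pointwise norm at most one. A meridian disk has area $2\pi(\cosh r_0-1)>2\pi$, so we can choose $\phi$ to make the integral of $\omega$ over this disk equal to $2\pi$. Then $\int_F\omega=\pm2\pi\,F\cdot\gamma'$.

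Extend $F$ so that one boundary component runs along $\gamma$ and the other $k\geq0$ are very short loops far out in the cusps. Triangulate $F$ with one vertex on each boundary component and no other vertices. There are $2|\chi(F)|+1+k$ triangles. Straighten them. During this homotopy $\partial F$ stays on $\gamma$ or in the cusps, away from the support of $\omega$, so $\int_F\omega$ is unchanged.

A hyperbolic triangle has area at most $\pi$, and also at most the length of its shortest side. So the $k$ triangles with a side on a short loop have arbitrarily small area. Therefore $2\pi|F\cdot\gamma'|\le\pi(2|\chi(F)|+1)$. The lemma follows because $F\cdot\gamma'$ is an integer.
\end{proof}

\subsection{Identifying the knot}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Use the homeomorphism to identify both surgeries with one manifold $Y$. Note that $(p-1)/q\ge2g$.

If $K$ is an $(a,b)$-cable with $|p-qab|=1$, let $J$ be the knot that is cabled. Otherwise put $J=K$ and $a=1$. Then $Y=S^3_{p/(qa^2)}(J)$, and the dual knot $\gamma$ of $J$ satisfies $[K^*]=\pm a[\gamma]$. Let $M$ be the JSJ piece of the exterior of $J$ that contains the boundary, and let $Z\subset Y$ be its filling. Both $\gamma$ and $K^*$ lie in $Z$. Define $J',a',\gamma'$ and $Z'$ in the same way.

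By hypothesis $J$ is not a torus knot. If $M$ is hyperbolic, then so is $Z$, by Lemma~\ref{lem:tube}. Otherwise $J$ is an $(a_1,b_1)$-cable, and we claim that $|p-qa^2a_1b_1|\ge2$. For $a=1$ this follows from the choice of $J$. For $a\geq2$ its failure would give $qa(b-aa_1b_1)\in\{0,\pm2\}$, and hence $a\mid b$, which is impossible. So $Z$ is Seifert fibered over the disk with two exceptional fibers.

In this second case the fiber slope $b_1/a_1$ is not an integer. If $Z$ is the twisted $I$-bundle over the Klein bottle, its other fiber slope is the rational longitude, which is not an integer either. An adjacent Seifert piece has integer fiber slope, so the fibrations do not match.

In both cases, then, the JSJ tori of $Y$ are those of the exterior of $J$, the manifold $Z$ is a JSJ piece, and $Y$ is not Seifert fibered. So $J'$ is not a torus knot, and the same description applies to it. After an isotopy the two JSJ decompositions of $Y$ coincide.

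\begin{claim}
$Z=Z'$.
\end{claim}
\begin{proof}[Proof of Claim]
Otherwise some JSJ torus separates $K^*$ from $K'^*$. It is a companion torus for both knots, with winding numbers $w$ and $w'$. The side containing $K'^*$ is the exterior of a companion $C$ of $K$. It is also the surgered solid torus for $K'$, so $K'^*$ is homologous there to $\pm w'$ meridians of $C$. Hence $[K'^*]=\pm ww'[\mu]$ in $Y$, where $\mu$ is the meridian of $K$. By \eqref{eq:dual} we get $qww'\equiv\pm1\bmod p$, and so $ww'\ge(p-1)/q\ge2g$. But Lemma~\ref{lem:genus} shows that $w^2$ and $w'^2$ are at most $2g-1$.
\end{proof}

\begin{claim}
$J=J'$ and $a=a'$.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose first that $Z$ is Seifert fibered. Then $J$ and $J'$ are cables of knots with the same oriented exterior $\overline{Y\setminus Z}$. By \cite{GL89} these knots agree, and so do their slope coordinates. The fibration of $Z$ over the disk is unique, and its slope $b_1/a_1$ determines the cable. So $J=J'$. The rational longitude $p/(qa^2a_1^2)$ of $Z$ then gives $a=a'$.

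Suppose now that $Z$ is hyperbolic. We use Mostow--Prasad rigidity, together with Waldhausen's theorem if $\partial Z\ne\emptyset$, to replace the identification of the surgeries by a homotopic one that is an isometry on $Z$. Then $\gamma$ and $\gamma'$ are geodesics of the same metric, and both satisfy the bounds of Lemma~\ref{lem:tube}. If $\gamma=\gamma'$, then \cite{GL89} gives $J=J'$ and $qa^2=qa'^2$, as required.

Assume that $\gamma\neq\gamma'$. By symmetry we may take $a\ge a'$. The L-space knot $J$ is fibered \cite{Ni}. Its fiber meets $M$ in a connected essential subsurface $F$, so $|\chi(F)|\le2g(J)-1$. Put $m=F\cdot\gamma'$. Then $[\gamma']=\pm m[\mu_J]$ in $Y$. The hypothesis on the dual knots gives $a'[\gamma']=\pm a[\gamma]$, and \eqref{eq:dual} gives $qa^2[\gamma]=\pm[\mu_J]$. Therefore $qaa'm\equiv\pm1\bmod p$. Using Lemma~\ref{lem:genus} when $a\geq2$, we find
\[|m|\ge\frac{p-1}{qaa'}\ge\frac{2g}{a^2}>2g(J)-1\ge|\chi(F)| .\]
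This contradicts Lemma~\ref{lem:area}.
\end{proof}

If $a=1$, we have shown that $K=K'$. Otherwise $K$ and $K'$ are the $(a,b)$- and $(a,b')$-cables of $J$, with $|p-qab|=|p-qab'|=1$. Since $qa>2$, this forces $b=b'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Torus knots lie in $\D$. If $K$ is an $(a,b)$-cable of a torus knot $J$ with $|p-qab|=1$, then $b/a\pm1/(qa^2)$ is an alternating slope for $J$. So $K\in\D$ by Lemma~\ref{lem:cable}.

In every other case, take $K'\in\D$ from Proposition~\ref{prop:model}. It is an L-space knot with the same Alexander polynomial as $K$, and hence the same genus. Theorem~\ref{thm:rigid} gives $K=K'$. The remaining assertions now follow from Proposition~\ref{prop:tori} and Lemma~\ref{lem:sigma}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smallq}]
By Proposition~\ref{prop:tori}, it suffices to find a satellite knot in $\D$ with Alexander polynomial $\Delta_K$. Let $p/q$ be the slope. Let $V$ be the innermost companion solid torus containing $K$, and let $C$ be its core.

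Suppose that $K$ is an $(a,b)$-cable of $C$ with $|p-qab|=1$. Then $p/(qa^2)$ is an alternating slope for $C$. By Proposition~\ref{prop:model} it is also one for some $C'\in\D$ with $\Delta_{C'}=\Delta_C$. The $(a,b)$-cable of $C'$ lies in $\D$ by Lemma~\ref{lem:cable}, and it is the required knot.

Otherwise $\partial V$ is incompressible in $Y=S^3_{p/q}(K)$. Let $K'\in\D$ be given by Proposition~\ref{prop:model}. If $K'$ is a satellite, we are done. It is not a torus knot, as $Y$ is toroidal. So suppose that $K'$ is hyperbolic. By Gordon and Luecke \cite{GL04,GL06}, $q=2$ and $K'$ is an Eudave-Mu\~noz knot. Moreover $Y$ has a unique incompressible torus, and it cuts $Y$ into two Seifert fibered spaces over the disk whose fibers meet once.

Hence $C$ is a torus knot $T_{r,s}$ and $V_{p/2}$ is Seifert fibered. A knot in a solid torus, not contained in a ball, has a non-integer Seifert fibered surgery only if it is the core or an iterated cable of the core \cite[Theorem~1.2]{MM}. By the choice of $V$, it follows that $K$ is an $(a,b)$-cable of $C$. Since the fibers meet once, $b/a=rs\pm1/a$, which is an alternating slope for $C$. Lemma~\ref{lem:cable} shows that $K$ itself lies in $\D$.
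\end{proof}

\end{document}
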